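# On the Sum Capacity of the Gaussian Many-to-One Interference Channel and the Very Strong Interference Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian many-to-one interference channel, $L$ users interfere with one further user and not with each other. Its capacity is known to within a constant gap. Exact values are known only when Gaussian codebooks suffice or when interference costs nothing. We determine the sum capacity when the cross gains $a_j$ and the powers $P_j$ satisfy $a_j^2P_j\ge 6\max_i a_i^2$, except in two narrow intervals of the weakest gain, where we determine it to within $0.112$ bit. For every fixed set of gains, this gives the exact sum capacity at all sufficiently high signal-to-noise ratios (SNRs). Treating interference as noise is optimal if the weakest cross gain is at most one. For stronger gains, the optimal scheme aligns the interference on a lattice, with scalings given by a water-filling rule. The converse builds on Nam's genie signals, which reveal noisy interference and are time-shared, and on a new worst additive noise lemma for sums. As a consequence, for $P\ge6$, all users of the fully connected symmetric $K$-user channel with cross gain $a\neq0$ attain their interference-free capacities if and only if $a^2\ge(1+P)\big(1+\frac{K-2}{(K-1)P}\big)$.

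## I. Introduction

Interference networks with three or more users differ from the two-user channel in that several interfering signals can be aligned at one receiver. The simplest network with this feature is the Gaussian many-to-one interference channel, in which users $1,\dots,L$ disturb only receiver $0$. For $L=1$ it is the Z-interference channel, whose sum capacity is known for all parameters [1]–[3]. For $L\ge2$ the sum capacity has remained open. Bresler, Parekh, and Tse [4] approximated the capacity region to within a gap that depends only on the number of users, using lattice codes to align the interference; see also [5].

The exact results known to us are of two kinds. In the first, Gaussian codebooks are optimal. Annapureddy and Veeravalli [6] proved that treating interference as noise (TIN) attains the sum capacity if $\sum_j a_j^2\le1$, and Cadambe and Jafar [7] extended this to a degradedness condition. Further regimes, in which receiver $0$ decodes some interferers individually, were found in [8], [9].

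In the second kind, interference is so strong that the single-user bounds are attained. Sridharan, Jafarian, Vishwanath, and Jafar [10] showed with lattice codes that $a^2\ge(1+P)^2/P$ suffices for this in the symmetric $K$-user channel. Zhu and Gastpar [11] obtained capacity and constant-gap results for many-to-one channels with scaled lattices, and Ordentlich, Erez, and Nazer [12] approximated the symmetric $K$-user sum capacity. None of these works gives a matching converse when alignment is useful but interference still costs rate.

The obstacle is to bound the entropy of the aggregate interference from below for arbitrary codes. The entropy power inequality (EPI) divides the receiver noise among the interferers, which leads to the condition $\sum_j a_j^2\le1$. Polyanskiy and Wu [13] replace a nearly Gaussian interferer by a Gaussian one. Their error grows as the square root of that user's gap to capacity, whereas a sum-rate converse needs an error no larger than the gap itself.

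For the two-user channel, Nam [14] introduced genie signals that reveal noisy interference, applied time sharing to them, and bounded the resulting terms by a conditional worst additive noise lemma. He extended these bounds to $K$ users in [15]. We apply the same three ideas inside the aggregate interference, so that one interferer plays the intended signal and the others play its interference. With $C(x)=\frac12\log(1+x)$, let

$$R_{\rm TIN}=\sum_{j=1}^L C(P_j)+C\Big(\frac{P_0}{1+\sum_j a_j^2P_j}\Big),$$

$$m=\min_{x\ge0}\Big\{x^2+\sum_{j=1}^L P_j\Big[\big(\sqrt{1+1/P_j}-xa_j\big)^+\Big]^2\Big\}.$$

Let $a_1$ and $a_L$ be the weakest and strongest gains, and let $\beta=1+1/\min_{j\ge1}P_j$. Our main result is that, if $a_j^2P_j\ge6a_L^2$ for $j=1,\dots,L$, then

$$C_{\rm sum}=\begin{cases}R_{\rm TIN}, & a_1^2\le1,\\[2pt] R_{\rm TIN}+\frac12\log\frac1m, & \beta^2\le a_1^2\le 1+P_0,\\[2pt] \sum_{j=0}^L C(P_j), & a_1^2\ge\beta(1+P_0).\end{cases}\tag{1}$$

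The converses for the first two lines are the new part. With equal gains $a$ and equal powers $P\ge6$, the first line enlarges the TIN regime from $a^2\le1/L$ to $a^2\le1$. The second line shows that lattice alignment is exactly optimal on an open set of channels in which the single-user bounds are not attained. We also show that the interval between these two lines cannot be closed by taking the better of the two formulas.

Section II defines the channel. Section III develops the genie inequality and the worst additive noise lemma for sums, and Section IV derives the upper bounds. Section V gives the matching lower bound and proves (1). Section VI treats symmetric channels, including the fully connected one, and Section VII concludes.

*Notations:* Signals are vectors in $\mathbb R^n$, and we omit the superscript $n$. We write $N_t$ for an i.i.d. $\mathcal N(0,t)$ vector independent of all signals. Also, $x^+=\max(x,0)$, $e_j$ is the $j$th unit vector of $\mathbb R^L$, and $\mathbf 1$ is the all-ones vector.

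## II. Gaussian Many-to-One Interference Channel

The channel is

$$Y_j=X_j+Z_j\quad(1\le j\le L),\qquad Y_0=X_0+\sum_{j=1}^La_jX_j+Z_0,$$

with real inputs and independent standard Gaussian noises. Transmitter $j$ has power constraint $P_j>0$ and sends an independent uniform message to receiver $j$. The sum capacity $C_{\rm sum}$ is the supremum of $R_0+\dots+R_L$ over rates achievable with vanishing average error probability.

Signs of gains can be absorbed into the inputs, and a user with zero gain is a separate link. We therefore take $0<a_1\le\dots\le a_L$ and write

$$A_j=a_jX_j,\quad S=\sum_{j=1}^LA_j,\quad Q_j=a_j^2P_j,\quad Q=\sum_{j=1}^LQ_j,\quad \beta_j=1+\frac1{P_j}.$$

**Definition 1.** The channel is in the *overlapping regime* if $Q_j\ge6a_L^2$ for $j=1,\dots,L$.

In this regime $P_j\ge6$ for $j\geq1$, so $\beta=\max_j\beta_j\le7/6$. No condition is placed on $P_0$ or $L$.

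We now describe the minimization that defines $m$. Put $k_j=\sqrt{\beta_j}/a_j$. The minimizer is the unique $\nu>0$ satisfying

$$\nu=\sum_jQ_j\delta_j,\qquad \delta_j=(k_j-\nu)^+ .\tag{2}$$

Let $c_j=\nu+\delta_j=\max(\nu,k_j)$. Then

$$m=\nu^2+\sum_jQ_j\delta_j^2=\sum_jQ_j\delta_jc_j .\tag{3}$$

Finally, let $w_j=Q_j\delta_j/m$ and $\theta_j=c_jw_j$. By (3), $\sum_j\theta_j=c^{\mathsf T}w=1$. We call user $j$ *active* if $\delta_j>0$. An active user has $c_j=k_j$, and an inactive user has $w_j=\theta_j=0$.

## III. Upper-Bounding Approaches

We first restate the known argument in terms of entropy deficits, and then introduce the tools that replace it.

### A. Noise-Splitting Approach

A *signal of nominal power* $q$ is a finitely supported random vector $A\in\mathbb R^n$, together with side information $V$, such that $\mathbb E\|A-\mathbb E[A|V]\|^2\le nq$. The side information may be empty. The *deficit* of the signal at noise level $t>0$ is

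$$D(A,t)=\tfrac12\log\big(2\pi e(q+t)\big)-\tfrac1nh(A+N_t\mid V)\ \ge0 .$$

Signals are *independent* if their pairs $(A,V)$ are independent. A sum of independent signals carries all of their side information, and its nominal power is the sum of theirs. The signal $uA$ has nominal power $u^2q$, so $D(uA,u^2t)=D(A,t)$.

We use two known facts. For independent Gaussian noise $W$ of variance $t'-t>0$, linear estimation of $W$ gives

$$h(A+N_t+W|V)-h(A+N_t|V)=I(W;A+N_t+W|V)\ge\frac n2\log\frac{q+t'}{q+t}.$$

This is the worst additive noise lemma [16] in the conditional form of [14, Lem. 1]. It says that

$$D(A,t')\le D(A,t)\qquad(t'\ge t).\tag{4}$$

Next, the EPI states that $h(\sqrt\lambda\,U+\sqrt{1-\lambda}\,U')\ge\lambda h(U)+(1-\lambda)h(U')$ for independent $U,U'$ and $\lambda\in[0,1]$; see [17]. Apply it, conditionally on the side information, to two noisy signals scaled to unit nominal power. For independent signals $A$ and $B$, this gives

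$$D(A+B,t+t')\le\max\{D(A,t),D(B,t')\}.\tag{5}$$

Now fix a code. Regard $X_j$ as a signal of nominal power $P_j$ without side information, and put

$$d_j=D(X_j,1)=D(A_j,a_j^2).$$

By Fano's inequality, $R_j\le C(P_j)-d_j+o(1)$ for $j\ge1$, and

$$R_0\le\tfrac1n\big[h(Y_0)-h(S+Z_0)\big]+o(1)\le C\Big(\frac{P_0}{1+Q}\Big)+D(S,1)+o(1).$$

Hence

$$\sum_{j=0}^LR_j\le R_{\rm TIN}+D(S,1)-\sum_{j=1}^Ld_j+o(1).\tag{6}$$

If $\sum_ja_j^2\le1$, then (4) and (5) give $D(S,1)\le\max_jd_j$, which recovers the result of [6]. This argument assigns a separate portion of the noise to every interferer.

### B. Genie-aided Approach to the Aggregate Interference

Let $A$ and $B$ be independent signals of nominal powers $q_A$ and $q_B$, and let $Y=A+B+N_t$. We view $A$ as interference to $B$. As in [14], a genie observes this interference in Gaussian noise. We add its observation to $Y$, obtaining

$$G=Y+(u-1)A+W,$$

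where $u>1$ and $W$ is independent Gaussian noise of variance $(u-1)(q_B+t)$. With this variance, $A\to G\to Y$ is a Markov chain for Gaussian signals, in the spirit of the smart genie of [6].

**Lemma 1.** For $u\ge1$ and $t_u=u(q_B+t)-q_B$,

$$D(A+B,t)\le D(B,t)-D(B,t_u)+D(uA+B,t_u).\tag{7}$$

*Proof:* The case $u=1$ is an identity. Let $u>1$ and $v=q_B+t$. All entropies below are conditioned on the side information, given which $A$ and $B$ remain independent. Conditioning on $A$ gives

$$\begin{aligned}h(Y)&=h(G)-h(G|Y)+h(Y|G)\\&\ge h(G)-h(G|Y)+h(Y|G,A)\\&=h(G)-h(G|Y)+h(B+N_t)+h(W)-h(B+N_t+W).\end{aligned}\tag{8}$$

After subtracting conditional means, estimate $A$ by $q_AY/(q_A+v)$. The error per coordinate is at most $q_Av/(q_A+v)$. Thus $h(G|Y)\le\frac n2\log(2\pi e\,\xi)$, where

$$\xi=\frac{(u-1)^2q_Av}{q_A+v}+(u-1)v=\frac{(u-1)v(uq_A+v)}{q_A+v}.$$

The noise $N_t+W$ has variance $t_u$. The nominal powers of $G$, $B+N_t$, $W$, and $B+N_t+W$ are $u(uq_A+v)$, $v$, $(u-1)v$, and $uv$. Since

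$$\frac{u(uq_A+v)}{\xi}\cdot\frac{v\cdot(u-1)v}{uv}=q_A+v,$$

the logarithmic terms cancel when (8) is written in deficits. What remains is (7). ∎

### C. Conditional Worst Additive Noise Lemma for Sums

Lemma 1 allows every interferer to use the whole noise.

**Lemma 2.** If $B_1,\dots,B_r$ are independent signals of nominal powers at least $3t$, then

$$D\Big(\sum_iB_i,\,t\Big)\le\sum_iD(B_i,t).$$

*Proof:* See Appendix A. ∎

In other words, $\sum_ih(B_i+N_t)-h(\sum_iB_i+N_t)$ is at most its value for i.i.d. Gaussian signals of full power. The inequalities of Madiman [18] and Courtade [19] bound this expression from the other side. We also need a form in which one signal supplies additional noise to the others.

**Lemma 3.** Let $B,B_1,\dots,B_r$ be independent signals of nominal powers $q,q_1,\dots,q_r$. Suppose that

$$q\ge3t,\qquad t\le t'\le\frac{3(q+t)^2}{16q},\qquad q_i\ge3t'\ \text{ for all }i.\tag{9}$$

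Then

$$D\Big(B+\sum_iB_i,\,t\Big)\le D(B,t)+\sum_iD(B_i,t').$$

*Proof:* See Appendix A. ∎

## IV. New Upper Bounds on the Sum Capacity

Throughout this section the channel is in the overlapping regime.

### A. Time Sharing on Genie Signals

Suppose that, at each time, the vector of the $L$ interfering symbols $A_1,\dots,A_L$ is multiplied by a matrix $H$ and observed in standard Gaussian noise. The mutual information between the inputs and this observation depends on $H$ only through the $L\times L$ matrix $J=H^{\mathsf T}H$. We denote it by $n\mathcal I(J)$. With $\mathbf Q=\mathrm{diag}(Q_j)$, its Gaussian counterpart is

$$\mathcal I_G(J)=\tfrac12\log\det(I+\mathbf QJ).$$

Put $\mathcal D=\mathcal I_G-\mathcal I$, so that $\mathcal D(\mathbf 1\mathbf 1^{\mathsf T})=D(S,1)$.

Adding $\Gamma\succeq0$ to $J$ adds an observation with independent noise. The time-averaged covariance of the inputs is at most $\mathbf Q$, so linear estimation bounds the conditional entropy of the new observation by its Gaussian value. Therefore

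$$\mathcal I(J)\le\mathcal I(J+\Gamma),\qquad\mathcal D(J)\le\mathcal D(J+\Gamma).\tag{10}$$

**Lemma 4** (Lamarca [20]; see also [21])**.** For a fixed finitely supported random vector $X$ and independent standard Gaussian $Z$, the mutual information $I(X;J^{1/2}X+Z)$ is concave in $J$ on the cone of positive semidefinite matrices.

Applied to $J\otimes I_n$, the lemma shows that $\mathcal I$ is concave. Thus a genie that selects the observation $J_j$ with probability $\theta_j$ conveys no more information than the single observation $\sum_j\theta_jJ_j$.

For each active user $j$, we define the genie signals

$$V_i=\frac{X_i}{P_i}+Z_i'\quad(i\ne j),\qquad G_j=A_j+\sum_{i\ne j}\frac{\beta_jc_i}{c_j}A_i+a_jZ',$$

where $Z'$ and the $Z_i'$ are independent standard Gaussian vectors. Since $a_j^2c_j^2=\beta_j$, the coefficient vector of $G_j/a_j$ is

$$b_j=a_j\big(c_jc-e_j/Q_j\big).$$

With $g_i=a_i^2/Q_i^2$, the matrix of this genie is

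$$J_j=b_jb_j^{\mathsf T}+\sum_{i\ne j}g_ie_ie_i^{\mathsf T}=\beta_jcc^{\mathsf T}-\frac{c_j}{P_j}\big(ce_j^{\mathsf T}+e_jc^{\mathsf T}\big)+\mathrm{diag}(g).\tag{11}$$

**Lemma 5.** For every active $j$, $\mathcal D(J_j)\le\sum_{i=1}^Ld_i$.

*Proof:* For $i\neq j$, let $B_i=(\beta_jc_i/c_j)A_i$, with side information $V_i$. Linear estimation of $X_i$ from $V_i$ has error at most $P_i/\beta_i$. We may therefore give $B_i$ the nominal power

$$q_i=\frac{\beta_j^2c_i^2Q_i}{c_j^2\beta_i},$$

which is its conditional variance in the Gaussian case. By the chain rule,

$$\mathcal D(J_j)=\sum_{i\ne j}D(X_i,P_i^2)+D\Big(A_j+\sum_{i\ne j}B_i,\;a_j^2\Big).\tag{12}$$

Put $\mu=\max(7/6,\nu^2a_L^2)$. Definition 1 gives, for every $i$,

$$c_i^2a_i^2=\max(\beta_i,\nu^2a_i^2)\le\mu,\qquad c_i^2Q_i=\max(1+P_i,\nu^2Q_i)\ge6\mu.\tag{13}$$

We apply Lemma 3 with $B=A_j$, $t=a_j^2$, and $t'=9\beta_j^2\mu/(8c_j^2)$. Clearly $Q_j\ge3t$. By (13),

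$$t\le t'\le\tfrac3{16}\beta_j^2Q_j=\frac{3(Q_j+t)^2}{16Q_j},\qquad\frac{q_i}{t'}\ge\frac{8\cdot6}{9\beta_i}>3 .$$

Hence (9) holds, and the last term of (12) is at most $d_j+\sum_{i\ne j}D(B_i,t')$.

The observations $V_i$ and $B_i+N_{t'}$ together are equivalent to one observation of $X_i$ at SNR

$$\gamma_i=\frac1{P_i^2}+\frac{8c_i^2a_i^2}{9\mu}\le\frac1{36}+\frac89<1 .$$

The chain rule and (4) give $D(X_i,P_i^2)+D(B_i,t')=D(X_i,1/\gamma_i)\le d_i$. Substitution into (12) proves the lemma. ∎

### B. New Upper Bounds

The first bound needs no time sharing.

**Theorem 1.** In the overlapping regime, $C_{\rm sum}\le R_{\rm TIN}+(\log a_1)^+$.

*Proof:* Apply Lemma 3 to $B=A_1$ and $A_2,\dots,A_L$, with $t=a_1^2$ and $t'=a_L^2$. Condition (9) holds because $Q_i\ge6t'$ for all $i$. Together with (4), this gives $D(S,a_1^2)\le\sum_jd_j$.

If $a_1\le1$, then $D(S,1)\le D(S,a_1^2)$. If $a_1>1$, let $W$ be independent Gaussian noise of variance $a_1^2-1$. Then

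$$D(S,1)-D(S,a_1^2)\le\tfrac1nI(W;S+Z_0+W)\le\tfrac1nI(W;Z_0+W)=\log a_1.$$

In both cases the claim follows from (6). ∎

The second bound time-shares the genies of Section IV-A with the probabilities $\theta_j$.

**Theorem 2.** In the overlapping regime, suppose that $a_1\ge1$ and

$$s\triangleq\frac1m-1-\sum_j\frac{\theta_j(1-\theta_j)}{P_j}\ \ge0 .\tag{14}$$

Then $C_{\rm sum}\le R_{\rm TIN}+\frac12\log\frac1m$. Condition (14) holds whenever $a_1\ge\beta$.

*Proof:* Let $\bar J=\sum_j\theta_jJ_j$, where the sum runs over active users. We compare $\bar J$ with the true observation $\mathbf 1\mathbf 1^{\mathsf T}$ supplemented by an observation $\Gamma$.

*1) Construction of $\Gamma$.* Let $c^\perp=\{v:c^{\mathsf T}v=0\}$. By (11), $v^{\mathsf T}J_jv=\sum_ig_iv_i^2$ on $c^\perp$ for every active $j$. On $c^\perp$ we also have $\nu\mathbf 1^{\mathsf T}v=-\delta^{\mathsf T}v$. Since $a_i\ge1$, (2) gives

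$$\sum_i\frac{\delta_i^2}{g_i}=\sum_i\frac{(Q_i\delta_i)^2}{a_i^2}\le\nu^2 .$$

By the Cauchy–Schwarz inequality, the form $f(v)=\sum_ig_iv_i^2-(\mathbf 1^{\mathsf T}v)^2$ is therefore nonnegative on $c^\perp$. Define the symmetric matrix $\Gamma$ by

$$v^{\mathsf T}\Gamma v=f\big(v-(c^{\mathsf T}v)w\big).$$

As $c^{\mathsf T}w=1$, we have $\Gamma\succeq0$ and $\Gamma w=0$. The matrix $J^*=\mathbf 1\mathbf 1^{\mathsf T}+\Gamma$ has the same quadratic form on $c^\perp$ as every $J_j$.

*2) Comparison of $J^*$ and $\bar J$.* For active $j$,

$$\frac{\theta_jc_j}{P_j}-g_jw_j=w_j\Big(\frac{\beta_j}{Q_j}-\frac1{P_jQ_j}\Big)=\frac{\delta_j}m .$$

For inactive $j$, the two outer expressions vanish. Thus (11) yields

$$\bar Jw=\Big(1+\sum_j\frac{\theta_j(1-\theta_j)}{P_j}\Big)c-\frac\delta m .$$

By (2), $J^*w=(\nu/m)\mathbf 1$. Since $c=\nu\mathbf 1+\delta$, we obtain $(J^*-\bar J)w=sc$. The form of $J^*-\bar J$ vanishes on $c^\perp$, and $c^\perp$ and $w$ span $\mathbb R^L$. Therefore

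$$J^*-\bar J=s\,cc^{\mathsf T}\succeq0 .\tag{15}$$

*3) The Gaussian terms.* Let $\Pi_j=\mathbf Q^{-1}+J_j$ and $\Pi^*=\mathbf Q^{-1}+J^*$. The $j$th entry of $b_j$ is $1/a_j$, so $\Pi_je_j=c_jc$. Also, $\Pi^*w=(\delta+\nu\mathbf 1)/m=c/m$. It follows that

$$c^{\mathsf T}\Pi_j^{-1}c=1,\qquad c^{\mathsf T}(\Pi^*)^{-1}c=m .$$

For positive definite $\Pi$, Cramer's rule shows that $\det\Pi\cdot c^{\mathsf T}\Pi^{-1}c$ equals $\|c\|^2$ times the determinant of the form $\Pi$ restricted to $c^\perp$. These restrictions agree for $\Pi_j$ and $\Pi^*$. Hence

$$\mathcal I_G(J^*)-\mathcal I_G(J_j)=\tfrac12\log\tfrac1m .\tag{16}$$

*4) The bound.* We now have

$$\begin{aligned}D(S,1)&\overset{(a)}\le\mathcal I_G(J^*)-\mathcal I(J^*)\\&\overset{(b)}\le\mathcal I_G(J^*)-\sum_j\theta_j\mathcal I(J_j)\\&\overset{(c)}\le\tfrac12\log\tfrac1m+\sum_id_i .\end{aligned}$$

Here $(a)$ is (10), $(b)$ uses (15), (10), and Lemma 4, and $(c)$ uses Lemma 5 and (16). The bound follows from (6).

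Finally, let $a_1\ge\beta$. By (2) and (3),

$$\frac1m\ge\frac{\nu^2}{m^2}=\Big(\sum_j\frac{\theta_j}{k_j}\Big)^2\ge\frac{a_1^2}\beta\ge\beta\ge1+\sum_j\frac{\theta_j}{P_j},$$

which implies (14). ∎

**Remark 1.** The proofs assume no structure in the codes. In particular, they do not assume that receiver $0$ can decode the interference or any function of it.

## V. Sum Capacity Characterization

The lower bound combines known techniques: decoding a sum of lattice codewords [22], [23], scaling each user's lattice separately [11], and splitting the rate of user $0$ [24]. For any vector $c$ with positive entries, define

$$m_c(\tau)=\min_x\Big\{x^2\tau+\sum_jQ_j(c_j-x)^2\Big\}.$$

For independent scalars $A_j\sim\mathcal N(0,Q_j)$, this is the error in estimating $F=\sum_jc_jA_j$ from $S$ in noise of variance $\tau$. Equivalently,

$$m_c(\tau)=\mathrm{Var}(F)\,\frac{\tau+\sigma^2}{\tau+Q},\qquad\sigma^2=\mathrm{Var}(S|F).\tag{17}$$

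**Theorem 3.** Suppose that $c_j\ge k_j$ for all $j$, that $1\le\tau\le1+P_0$, and that $m_c(\tau)\le1$. Then the capacity region contains the point with $R_j=C(P_j)$ for $j\ge1$ and

$$R_0=C\Big(\frac{P_0}{1+Q}\Big)+\frac12\log\frac{m_c(\tau)}{m_c(1)} .\tag{18}$$

*Proof:* See Appendix B. ∎

If all $c_j$ are equal, then $\sigma^2=0$, and at $\tau=1+P_0$ the rate (18) equals $C(P_0)$.

**Theorem 4.** In the overlapping regime, the sum capacity is given by (1). Moreover, for every value of $a_1$,

$$0\le\overline R-C_{\rm sum}\le\tfrac12\log\beta<0.112\text{ bit},\tag{19}$$

where $\overline R=\min\big\{R_{\rm TIN}+(\log a_1)^+,\ \sum_{j=0}^LC(P_j)\big\}$.

*Proof:* Gaussian codebooks achieve $R_{\rm TIN}$, so Theorem 1 gives the first line of (1).

For the second line, the converse is Theorem 2. For achievability, take the vector $c$ of Section II. By (2), the minimum defining $m_c(1)$ is attained at $x=\nu$. Hence $m_c(1)=m$, which is at most one by (14). On the other hand, dropping the terms with $j\ge2$ gives

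$$m_c(a_1^2)\ge\frac{c_1^2Q_1a_1^2}{Q_1+a_1^2}=\frac{c_1^2}{k_1^2}\ge1 .$$

Thus $m_c(\tau)=1$ for some $\tau\in[1,a_1^2]\subseteq[1,1+P_0]$, and Theorem 3 achieves $R_{\rm TIN}+\frac12\log\frac1m$.

It remains to prove (19) and the third line of (1). Theorem 1 and the single-user bounds give $C_{\rm sum}\le\overline R$. If $a_1^2\le\beta$, then $R_{\rm TIN}\ge\overline R-\frac12\log\beta$. Otherwise take $c_j=\sqrt\beta/a_1$ for all $j$. Then $m_c(\tau)\le\beta\tau/a_1^2$, and in particular $m_c(1)<1$.

If $m_c(1+P_0)\le1$, Theorem 3 achieves $\sum_{j=0}^LC(P_j)$. This case includes the third line of (1). If $m_c(1+P_0)>1$, choose $\tau$ with $m_c(\tau)=1$. The sum rate is then at least $R_{\rm TIN}+\frac12\log(a_1^2/\beta)$. ∎

**Corollary 1.** For every fixed set of gains, the first two lines of (1) give the exact sum capacity as soon as all powers exceed a threshold depending only on the gains.

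*Proof:* For $a_1\le1$, it suffices that $P_j\ge6a_L^2/a_j^2$ for $j\ge1$. For $a_1>1$, require in addition $P_j\ge1/(a_1-1)$ and $P_0\ge a_1^2-1$. ∎

**Remark 2.** The formula simplifies when the weakest gain is separated from the others. If $k_j\le k_1Q_1/(1+Q_1)$ for all $j\ge2$, then only user $1$ is active and $m=(1+P_1)/(1+Q_1)$. Condition (14) then holds for all $a_1\ge1$. In the overlapping regime, the proof of Theorem 4 gives

$$C_{\rm sum}=C(a_1^2P_1)+\sum_{j=2}^LC(P_j)+C\Big(\frac{P_0}{1+Q}\Big)\qquad(1\le a_1^2\le1+P_0).$$

## VI. Symmetric Channels

### A. The Symmetric Many-to-One Channel

**Corollary 2.** Let $a_j=a$ and $P_j=P\ge6$ for $j=1,\dots,L$, and let $P_0$ be arbitrary. If $a^2\le1$, then $C_{\rm sum}=R_{\rm TIN}$. If

$$a^2\ge1+\frac{L-1}L\cdot\frac{2P+1}{P^2},\tag{20}$$

then

$$C_{\rm sum}=L\,C(P)+\min\Big\{C(P_0),\ \frac12\log\frac{1+P_0+La^2P}{L(1+P)}\Big\}.\tag{21}$$

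*Proof:* The first claim is part of Theorem 4. In the symmetric case, $\theta_j=1/L$ and $m=L(1+P)/(1+La^2P)$, so (14) is equivalent to (20). Theorem 2 and the single-user bounds give the converse in (21). All $c_j$ are equal, so Theorem 3 attains (21) with the largest $\tau\le1+P_0$ for which $m_c(\tau)\le1$. ∎

For example, with $L=2$, $P=P_0=10$, and $a=2$, the sum capacity is $4.48$ bits, whereas TIN achieves $3.54$ bits.

**Remark 3.** For $L\ge2$, the expression $R_{\rm TIN}+\frac12(\log\frac1m)^+$ is not the sum capacity throughout the excluded interval. Take $a^2=1+(L-1)/(LP)$, where $m=1$. For this fixed $a$, $m$ has a strictly negative derivative in $P$. Let the interferers use power $P-\epsilon$ with TIN for half of the time, and power $P+\epsilon$ with Theorem 3 for the other half. The average of the TIN terms changes by $O(\epsilon^2)$, while the alignment term is positive and of order $\epsilon$. Hence $C_{\rm sum}>R_{\rm TIN}$ at this point.

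### B. The Very Strong Regime of the Fully Connected Channel

Consider the $K$-user channel $Y_k=X_k+a\sum_{j\ne k}X_j+Z_k$, with common power $P$ and $a\ne0$. Interference is *very strong* if all users can attain $C(P)$ simultaneously.

**Theorem 5.** For $K\ge3$ and $P\ge6$, interference is very strong if and only if

$$a^2\ge(1+P)\Big(1+\frac{K-2}{(K-1)P}\Big).\tag{22}$$

*Proof:* Sufficiency is shown at the end of Appendix B. For necessity, remove the interference at all receivers but one. This cannot shrink the capacity region, because a receiver can simulate the removed interference. The result is a symmetric many-to-one channel with $L=K-1$ and $P_0=P$, whose sum capacity must be $K\,C(P)$.

Theorem 1 then requires

$$1+P\le\max(1,a^2)\Big(1+\frac P{1+La^2P}\Big).$$

This fails for $0<a^2\le1$. It also fails for $1<a^2\le\beta^2$, where the right side is less than $3$. Hence $a^2>\beta^2$, which implies (20). Now (21) gives $1+P+La^2P\ge L(1+P)^2$, which is (22). ∎

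At $K=2$, (22) reduces to Carleial's condition $a^2\ge1+P$ [1]. As $K$ grows, its right side increases to $(1+P)^2/P$. Thus, for $P\ge6$, the condition of [10] is the best one that does not depend on $K$.

## VII. Conclusion

We have determined the sum capacity of the Gaussian many-to-one interference channel for arbitrary gains above an explicit SNR threshold. We have also found the exact very strong regime of the symmetric $K$-user channel for $P\ge6$. A genie that reveals noisy interference makes the entropy deficit of the aggregate interference subadditive. Time sharing among such genies, with water-filling probabilities, then matches the rate of lattice alignment.

The exact sum capacity is still unknown in general outside the overlapping regime, and in the intervals $1<a_1^2<\beta^2$ and $1+P_0<a_1^2<\beta(1+P_0)$. Remark 3 shows that power control matters in the first interval. The full capacity region also remains open.

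## Appendix A: Proofs of Lemmas 2 and 3

*Proof of Lemma 2:* A sum of the signals again has nominal power at least $3t$. By induction, it suffices to treat two signals $A$ and $B$. Label them so that $D(B,t)\le D(A,t)$.

Apply Lemma 1 with $u=2$, for which $t_u=q_B+2t\ge5t$. Dropping the term $-D(B,t_u)\le0$ and using (4) and (5), we get

$$\begin{aligned}D(A+B,t)&\le D(B,t)+D(2A+B,5t)\\&\le D(B,t)+\max\{D(2A,4t),D(B,t)\}\\&=D(B,t)+D(A,t).\qquad∎\end{aligned}$$

*Proof of Lemma 3:* Let $u$ increase from $1$ to $4q/(3(q+t))$, which is at least $1$ because $q\ge3t$. Then $t_u=u(q+t)-q$ increases from $t$ to $q/3$. The ratio $t_u/u^2$ moves continuously from $t$ to $3(q+t)^2/(16q)$. By (9), some $u$ in this range has $t_u=u^2t'$.

For this $u$, we have $q\ge3t_u$ and $u^2q_i\ge3t_u$. Lemma 2 gives

$$D\Big(B+u\sum_iB_i,\;t_u\Big)\le D(B,t_u)+\sum_iD(B_i,t').$$

Insert this into (7) with $A=\sum_iB_i$. The two terms $D(B,t_u)$ cancel. ∎

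## Appendix B: Proof of Theorem 3 and of Sufficiency in Theorem 5

We use cosets of nested linear codes, following [25]; see [26] for compute-and-forward with shaped inputs. Three standard facts are needed.

1. If length-$n$ inputs are independent given a finite random variable $T$ and meet the power constraints on average, then the rates $\frac1nI(X_j;Y_j|T)$ lie in the capacity region. This is TIN with coded time sharing over the $n$-fold channel [27].
2. Let $(U,Y)$ be an i.i.d. pair of sequences, with $U$ over a prime field. If a uniformly random linear map has rate above the per-letter conditional entropy, then $U$ can be recovered from its image and $Y$ with vanishing error probability [27], [28].
3. If an integer variable $U$ can be estimated from $Y$ with mean-square error $\eta$, then $H(U|Y)\le\frac12\log\big(2\pi e(\eta+\frac1{12})\big)$. This follows by adding an independent uniform variable to $U$.

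*Inputs.* Fix $\epsilon>0$. For $\Delta>0$, quantize and truncate Gaussian variables to obtain independent, zero-mean, finitely supported integer variables $U_1,\dots,U_L$ such that $\mathbb E(\Delta U_j)^2\le c_j^2Q_j$ and, as $\Delta\to0$,

$$\mathbb E(\Delta U_j)^2\to c_j^2Q_j,\qquad H(U_j)+\log\Delta\to\tfrac12\log(2\pi e\,c_j^2Q_j).$$

Set $X_j=\Delta U_j/(c_ja_j)$ and $U=\sum_jU_j$, so that $\Delta U=\sum_jc_jA_j$. Let $X_0=X'+X''$, with independent Gaussian parts of powers $1+P_0-\tau$ and $\tau-1$. Put $Y'=Y_0-X'$.

As $\Delta\to0$, the linear estimation error of $\Delta U_j$ from $Y_j$ tends to $c_j^2/k_j^2\ge1$. That of $\Delta U$ from $Y'$ tends to $m_c(\tau)\le1$. By Fact 3, for small $\Delta$,

$$H(U_j|Y_j)<r_j\triangleq\tfrac12\log\frac{2\pi e\,c_j^2}{k_j^2\Delta^2}+\epsilon,\qquad H(U|Y')<r_0\triangleq\tfrac12\log\frac{2\pi e}{\Delta^2}+\epsilon ,$$

and $r_0\le r_j$ for all $j$.

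*Codes.* Draw all variables i.i.d. over $n$ letters; in this appendix we mark the resulting sequences by a superscript. Choose a prime $p$ so large that $U$ and every $U_j$ are determined by their residues modulo $p$. Let $H_j$ consist of the first $\lceil nr_j/\log p\rceil$ rows of one random matrix over $\mathbb F_p$, for $j=0,\dots,L$. Put

$$T=(H_1U_1^n,\dots,H_LU_L^n).$$

For a fixed matrix, the inputs are independent given $T$. Since $r_0\le r_j$, $T$ also determines $H_0U^n$. By Fact 2, the union bound, and Fano's inequality, there are matrices for which

$$H(U_j^n|Y_j^n,T)=o(n)\quad(1\le j\le L),\qquad H(U^n|Y'^n,T)=o(n).$$

*Rates.* For $j\ge1$,

$$\tfrac1nI(X_j^n;Y_j^n|T)\ge H(U_j)-r_j-o(1).$$

As $\Delta\to0$, $H(U_j)-r_j$ tends to $\frac12\log(Q_jk_j^2)-\epsilon=C(P_j)-\epsilon$.

For user $0$, the sequences $X'^n$ and $X''^n$ are independent of $T$. Hence

$$\begin{aligned}I(X_0^n;Y_0^n|T)&=I(X'^n;Y_0^n,T)+I(X''^n;Y'^n,T)\\&\ge nI(X';Y_0)+nI(X'';Y',U)-o(n).\end{aligned}$$

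Since $X'$ and $X''$ are Gaussian, linear estimation bounds both terms from below. As $\Delta\to0$, the sum of the two per-letter bounds tends to

$$\frac12\log\frac{1+P_0+Q}{\tau+Q}+\frac12\log\frac{\tau+\sigma^2}{1+\sigma^2}.$$

By (17), this equals (18). Letting $n\to\infty$, $\Delta\to0$, and $\epsilon\to0$, in this order, proves Theorem 3. ∎

*Sufficiency in Theorem 5.* Let each of the $K$ users send $X_k=\Delta U_k$, with power tending to $P$ from below. All users share one matrix, of rate

$$r=\tfrac12\log\frac{2\pi eP}{(1+P)\Delta^2}+\epsilon,$$

and $T$ consists of the $K$ syndromes. With $L=K-1$, the linear estimation error of $\sum_{j\ne k}X_j$ from $Y_k$ tends to

$$\frac{LP(1+P)}{1+P+La^2P}.$$

Under (22), this is at most $P/(1+P)$. By Facts 2 and 3, $(Y_k^n,T)$ therefore determines the interference at receiver $k$ with vanishing error probability. After its removal, the estimation error of $X_k$ tends to $P/(1+P)$, so $U_k^n$ is determined as well. Hence $\frac1nI(X_k^n;Y_k^n|T)\ge H(U_k)-r-o(1)$, which tends to $C(P)$ in the same limits. ∎
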